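\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}

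\title[Spectral convergence for the Reissner-Mindlin system]{A short proof of spectral convergence for the Reissner-Mindlin system in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Buoso and Ferraresso on the Reissner-Mindlin system in $\R^N$: the norm resolvent convergence to the biharmonic operator as the thickness vanishes, and the norm resolvent convergence to a reduced system on a domain with $1\le d<N$ thin directions. Both follow from one elementary lemma, which estimates the adjoint of the difference of the resolvents. For $d=1$ we also recover their compact convergence theorem on thin domains. For $d\ge2$ we show that the compactness assertion of that theorem is false, because the sections can twist, and our proof gives a corrected version. On cylinders we improve the rate of convergence from $\delta^{1/2}$ to $\delta$.
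\end{abstract}

\maketitle

\section{Introduction}

Two classical models describe the bending of an elastic plate with midplane $\Omega$ and thickness $t$. In the Kirchhoff-Love (KL) model the only unknown is the deflection $w$, which under a load $f$ solves
\begin{equation}\label{KL}
\frac{E}{12(1-\sigma^2)}\Delta^2w=f\quad\text{in }\Omega .
\end{equation}
The Reissner-Mindlin (RM) model has a second unknown, the rotation $\beta$ of the fibres, and reads
\begin{equation}\label{RM}
\begin{cases}
-\Div\sC\eps(\beta)-\frac{\mu_1k}{t^2}(\nabla w-\beta)=\frac{t^2}{12}F&\text{in }\Omega,\\
-\frac{\mu_1k}{t^2}\Div(\nabla w-\beta)=f&\text{in }\Omega .
\end{cases}
\end{equation}
Here $F$ is an applied couple and $\eps(\beta)$ is the strain. The elasticity tensor $\sC$ and the constants are recalled in Section~\ref{sec:system}.

For planar $\Omega$, the passage from \eqref{RM} to \eqref{KL} as $t\to0^+$ is well understood, see e.g., \cite{AF,BrF,FHS}. Dimension reduction on thin domains also has a large literature, both for scalar equations \cite{HR} and for elastic plates and rods \cite{CD,CVZ}. Buoso and Ferraresso \cite{BF} studied both limits for \eqref{RM} in any dimension $N\ge2$. They obtained the compact and the norm convergence of the resolvents as $t\to0^+$, for eight sets of boundary conditions \cite[Theorems 4.2 and 4.5]{BF}. Their main theorem concerns the free system on a domain $\Omega_\delta$ with $d$ thin directions. It asserts the compact convergence of the resolvents $B_\delta$ to the resolvent $B_0$ of a reduced system, provided that the thin components of the rotation have zero average on each section \cite[Theorem 5.1]{BF}. Norm convergence is deduced from it in \cite[Theorem 6.1]{BF}. (Throughout, statements and numbering refer to the arXiv version of \cite{BF}.) Their proof identifies the weak limits of the rescaled strains block by block, proves that the solutions converge strongly, and then applies two theorems on collectively compact operators.

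The purpose of this note is to give a shorter proof, based on two observations. Let $\cE_\delta$ be the natural embedding of the limiting space, which sets the thin components of the rotation equal to zero. First, $B_\delta\cE_\delta-\cE_\delta B_0$ has the same norm as its adjoint $\cE_\delta^*B_\delta-B_0\cE_\delta^*$, and $\cE_\delta^*$ discards the thin components. These are the only components for which the energy gives no compactness, so it is enough to follow a sequence of bounded energy to its weak limit. Second, one explicit family of test functions has no stress in the thin directions, up to $O(\delta)$. Hence the limits of the strains in those directions never have to be found. Besides basic Hilbert space theory, the convergence proofs use only the Korn, Poincar\'e and Rellich theorems.

One statement of \cite{BF} has to be corrected. We prove their norm convergence for every $d$, and their compact convergence for $d=1$. For $d\ge2$, the first of the two conditions defining compact convergence still holds, but the second fails on every admissible domain (Proposition~\ref{prop:torsion}). It holds once the thin components are required to be orthogonal, on each section, to rotations as well as translations. For $d=1$ this is the original assumption, so Theorem~\ref{thm:thin} treats all $d$ together.

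The devices we use are classical, and what we add is their combination and the correction. Lemma~\ref{lem:main} is a variant of known sequential criteria for spectral and norm convergence, see \cite[Ch.~III]{OSY} and \cite[Lemma A.1]{CK}. The scaling in Section~\ref{sec:thin} is that of Ciarlet and Destuynder \cite{CD}, and is also used in \cite{BF}. Placing the corrector in the test function is Tartar's idea from homogenisation. Our corrector is the usual Poisson contraction, and it is a combination of test functions that appear separately in \cite{BF}. The test pairs $(\nabla v,v)$ of Section~\ref{sec:KL} appear there too. The duality argument of Section~\ref{sec:rate} is of Aubin-Nitsche type \cite[\S3.2]{Cia}.

Section~\ref{sec:prelim} contains the abstract lemma and Korn's inequality, and Section~\ref{sec:system} the weak form of \eqref{RM}. The limit $t\to0^+$ is treated in Section~\ref{sec:KL} and thin domains in Section~\ref{sec:thin}. In Section~\ref{sec:rate} we estimate the rate of convergence on cylinders.

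\section{Preliminaries and notation}\label{sec:prelim}

An \emph{energy form} in a real Hilbert space $\cH$ is a symmetric bilinear form $Q$ on an infinite-dimensional subspace $X$, such that $Q[U]:=Q(U,U)\ge\norm U^2$ and $(X,Q)$ is a Hilbert space compactly embedded in $\cH$. Its \emph{resolvent} $B:\cH\to X$ is defined by
\[
Q(BG,\Phi)=(G,\Phi)\qquad\text{for all }\Phi\in X .
\]
As an operator in $\cH$, $B$ is compact and self-adjoint, with $0\le B\le1$ and $Q[BG]\le\norm G^2$. On $\overline X$ it is the inverse of the self-adjoint operator associated with $Q$, and on $X^\perp$ it vanishes.

For $\delta\in[0,1]$, let $Q_\delta$ be an energy form on $X_\delta\subset\cH_\delta$, with resolvent $B_\delta$ and eigenvalues $\la_1(\delta)\le\la_2(\delta)\le\dots$. For $\delta>0$, let $\cE_\delta:\cH_0\to\cH_\delta$ be a linear isometry. The following notion is due to Stummel and Vainikko, see \cite[Definition 2.1]{BF}.

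\begin{definition}\label{def:compact}
Let $K_\delta\subset\cH_\delta$ be closed subspaces containing $\ran\cE_\delta$. We say that $B_\delta$ \emph{converges compactly} to $B_0$ on $K_\delta$ if, as $\delta\to0^+$,
\begin{enumerate}[(a)]
\item $\norm{B_\delta G_\delta-\cE_\delta B_0G_0}\to0$ whenever $G_\delta\in K_\delta$ and $\norm{G_\delta-\cE_\delta G_0}\to0$;
\item for any unit vectors $G_\delta\in K_\delta$ there is $U_0\in\cH_0$ with $\norm{B_\delta G_\delta-\cE_\delta U_0}\to0$ along a subsequence.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:main}
Let $P_\delta$ be orthogonal projections in $\cH_\delta$ with $P_\delta\cE_\delta=\cE_\delta$. For each $\Phi$ in a dense subspace $\cD$ of $(X_0,Q_0)$, let $\Phi_\delta\in X_\delta$ satisfy $\norm{\Phi_\delta-\cE_\delta\Phi}\to0$. Assume that every sequence $U_\delta\in X_\delta$, $\delta\to0^+$, with $Q_\delta[U_\delta]\le1$ has a subsequence along which, for some $U_0\in X_0$,
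\begin{equation}\label{hyp}
\norm{P_\delta U_\delta-\cE_\delta U_0}\to0,\qquad
Q_\delta(U_\delta,\Phi_\delta)\to Q_0(U_0,\Phi)\quad\text{for all }\Phi\in\cD .
\end{equation}
Then
\begin{equation}\label{omega}
\omega(\delta):=\norm{B_\delta P_\delta-\cE_\delta B_0\cE_\delta^*}\to0 .
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $\norm{B_\delta\cE_\delta-\cE_\delta B_0}\le\omega(\delta)$, and Definition~\ref{def:compact}(a) holds on all of $\cH_\delta$;
\item $B_\delta$ converges compactly to $B_0$ on $\ran P_\delta$;
\item if $X_\delta\subset\ran P_\delta$, then $|\la_j(\delta)^{-1}-\la_j(0)^{-1}|\le\omega(\delta)$ for all $j$, and the spectral projections converge in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the adjoint, it suffices to show that $(P_\delta B_\delta-\cE_\delta B_0\cE_\delta^*)G_\delta\to0$ along a subsequence of any sequence of unit vectors $G_\delta$, $\delta\to0^+$. The vectors $U_\delta=B_\delta G_\delta$ satisfy $Q_\delta[U_\delta]\le1$. We may therefore assume that \eqref{hyp} holds and that $\cE_\delta^*G_\delta\rightharpoonup G_0$ in $\cH_0$. For $\Phi\in\cD$,
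\[
Q_0(U_0,\Phi)=\lim Q_\delta(U_\delta,\Phi_\delta)=\lim(G_\delta,\Phi_\delta)=\lim(\cE_\delta^*G_\delta,\Phi)=(G_0,\Phi).
\]
Thus $U_0=B_0G_0$. Since $B_0$ is compact, $B_0\cE_\delta^*G_\delta\to U_0$ in norm, and the first limit in \eqref{hyp} gives \eqref{omega}.

For (i), multiply the operator in \eqref{omega} on the right by $\cE_\delta$, and recall that $\norm{B_\delta}\le1$. For (ii), note that $B_\delta G_\delta-\cE_\delta B_0\cE_\delta^*G_\delta\to0$ for unit vectors $G_\delta\in\ran P_\delta$, and that $B_0$ is compact. In case (iii) we have $B_\delta=P_\delta B_\delta=B_\delta P_\delta$, so $\omega(\delta)$ is the distance between the self-adjoint operators $B_\delta$ and $\cE_\delta B_0\cE_\delta^*$. The latter has the same non-zero eigenvalues as $B_0$. The min-max principle gives the estimate. The Riesz formula on a small circle around $\la_j(0)^{-1}$ gives $\norm{\Pi_\delta-\cE_\delta\Pi_0\cE_\delta^*}\to0$ for the corresponding spectral projections.
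\end{proof}

We write $\eps(\beta)=\frac12(D\beta+D\beta^T)$, and we denote by $\fM_m$ the space of rigid motions $x\mapsto Ax+b$ of $\R^m$, where $A^T=-A$. A bounded domain $\Sigma\subset\R^m$ is a \emph{John domain} with constant $c_J$ if every point can be joined to a fixed centre by a curve $\gamma$, parametrised by arclength from that point, with $s\le c_J\operatorname{dist}(\gamma(s),\p\Sigma)$. Bounded Lipschitz domains are John domains. So are their bilipschitz images, with a constant depending only on the original one and on the bilipschitz constant. We use the Korn and Poincar\'e inequalities in the following form, see \cite{ADM,DRS} and the summary in \cite[Theorem 2.5]{Fr}.

\begin{theorem}\label{thm:korn}
Let $\Sigma\subset\R^m$ be a John domain. For every $\beta\in H^1(\Sigma)^m$ there is $r\in\fM_m$ such that
\[
\norm{D(\beta-r)}_{L^2}+(\diam\Sigma)^{-1}\norm{\beta-r}_{L^2}\le C(m,c_J)\norm{\eps(\beta)}_{L^2}.
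\]
\end{theorem}

For $m=1$ this is the Poincar\'e inequality on an interval. As $\fM_m$ is finite-dimensional, the second Korn inequality follows:
\begin{equation}\label{korn2}
\norm\beta_{H^1(\Sigma)}\le C_\Sigma\big(\norm{\eps(\beta)}_{L^2(\Sigma)}+\norm\beta_{L^2(\Sigma)}\big).
\end{equation}

\section{The Reissner-Mindlin system}\label{sec:system}

Fix $N\ge2$, $E>0$, $k>0$ and $\sigma\in(-\frac1{N-1},1)$. For $t>0$ and a symmetric $N\times N$ matrix $e$, set
\begin{gather*}
\mu_1=\frac E{2(1+\sigma)},\qquad \kappa=\frac{\mu_1k}{t^2},\qquad\rho=\frac{t^2}{12},\\
\sC e=\frac E{12(1-\sigma^2)}\big((1-\sigma)e+\sigma(\tr e)I_N\big).
\end{gather*}
The tensor $\sC$ is symmetric, and it is positive definite because $1-\sigma>0$ and $1+(N-1)\sigma>0$. For $U=(\beta,w)$ and $\Phi=(\eta,v)$ on a domain $\Sigma\subset\R^N$, define
\begin{align}
(U,\Phi)_\Sigma&=\int_\Sigma\rho\,\beta\cdot\eta+wv,\label{product}\\
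Q_\Sigma(U,\Phi)&=\int_\Sigma\Big(\eps(\beta):\sC\eps(\eta)+\kappa(\nabla w-\beta)\cdot(\nabla v-\eta)\Big)+(U,\Phi)_\Sigma .\label{form}
\end{align}
This is the form of \eqref{RM}, shifted by the identity as in \cite{BF}. Let $\Sigma$ be a bilipschitz image of a bounded Lipschitz domain. Then \eqref{korn2} and Rellich's theorem hold on $\Sigma$. Hence $Q_\Sigma$ is an energy form, with respect to \eqref{product}, on every infinite-dimensional closed subspace of $H^1(\Sigma)^{N+1}$.

Boundary conditions correspond to form domains $V\times W$, where $V$ and $W$ are closed subspaces with
\begin{equation}\label{VW}
H^1_0(\Sigma)^N\subset V\subset H^1(\Sigma)^N,\qquad H^1_0(\Sigma)\subset W\subset H^1(\Sigma).
\end{equation}
All eight sets of conditions in \cite[Section 3]{BF} are of this type. The free conditions correspond to $V\times W=H^1(\Sigma)^{N+1}$.

\section{Convergence to the Kirchhoff-Love model}\label{sec:KL}

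Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, and let $V,W$ satisfy \eqref{VW} with $\Sigma=\Omega$. For $t\in(0,1]$, let $\cH_t$ be $L^2(\Omega)^{N+1}$ with the product \eqref{product}, and let $Q_t=Q_\Omega$ on $X_t=V\times W$. The limiting problem is given by $\cH_0=L^2(\Omega)$, $X_0=\{v\in W:\nabla v\in V\}$ and
\[
Q_0(u,v)=\int_\Omega D^2u:\sC D^2v+uv .
\]
This is the shifted form of \eqref{KL}. The map $\cE_tf=(0,f)$ is an isometry of $\cH_0$ into $\cH_t$.

\begin{theorem}\label{thm:KL}
As $t\to0^+$, $\norm{B_t-\cE_tB_0\cE_t^*}\to0$. In particular $\norm{B_t\cE_t-\cE_tB_0}\to0$, $B_t$ converges compactly to $B_0$ on $\cH_t$, and all the eigenvalues and spectral projections converge.
\end{theorem}

\begin{proof}
\textbf{Step 1: coercivity.} We claim that on $H^1(\Omega)^{N+1}$
\begin{equation}\label{coercive}
\norm\beta_{H^1}+\norm w_{H^1}\le C\big(\norm{\eps(\beta)}_{L^2}+\norm{\nabla w-\beta}_{L^2}+\norm w_{L^2}\big).
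\end{equation}
Take $r$ from Theorem~\ref{thm:korn} and fix a non-zero $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$. Then
\[
\int_\Omega\varphi|r|^2=\int_\Omega\varphi r\cdot(r-\beta)+\varphi r\cdot(\beta-\nabla w)-w\Div(\varphi r).
\]
Since all norms on $\fM_N$ are equivalent, $\norm r_{H^1}$ is bounded by the right-hand side of \eqref{coercive}. Hence so are $\norm\beta_{H^1}$ and $\norm{\nabla w}_{L^2}$, which proves the claim. Taking $\beta=\nabla w$ shows that $Q_0$ is an energy form on the closed subspace $X_0$ of $H^2(\Omega)$.

\textbf{Step 2: passing to the limit.} We apply Lemma~\ref{lem:main} with $P_t=I$, $\cD=X_0$ and $\Phi_t=(\nabla v,v)$ for $v\in X_0$. Clearly $\norm{\Phi_t-\cE_tv}=O(t)$. Let $U_t=(\beta_t,w_t)$ satisfy $Q_t[U_t]\le1$. Then $\norm{\nabla w_t-\beta_t}_{L^2}=O(t)$, and $U_t$ is bounded in $H^1$ by \eqref{coercive}. A subsequence converges weakly in $V\times W$, and strongly in $L^2$, to a pair $(\nabla w_0,w_0)$. Thus $w_0\in X_0$ and $\norm{U_t-\cE_tw_0}\to0$. Finally, the shear term vanishes on $\Phi_t$, so
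\[
Q_t(U_t,\Phi_t)=\int_\Omega\eps(\beta_t):\sC D^2v+\frac{t^2}{12}\beta_t\cdot\nabla v+w_tv\longrightarrow Q_0(w_0,v).\qedhere
\]
\end{proof}

\section{Spectral convergence in the thin domain}\label{sec:thin}

From now on $t$ is fixed. Let $1\le d<N$ and $n=N-d$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $\mathbb B$ the unit ball of $\R^d$. As in \cite{BF}, let $L(x,z)=(x,L_x(z))$ be a bilipschitz map on $\Omega\times\mathbb B$, with constant $\Lambda$, and set
\[
S_x=L_x(\mathbb B),\qquad\Omega_\delta=\{(x,y):x\in\Omega,\ y\in\delta S_x\},\qquad 0<\delta\le1 .
\]
The measure $g(x)$ of $S_x$ lies between two positive constants. Both $g$ and the centroid $c(x)$ of $S_x$ are Lipschitz functions. Indeed, if $L_x(z)\notin S_{x'}$, the segment from $L_x(z)$ to $L_{x'}(z)$ meets $\p S_{x'}$, which forces $1-|z|\le\Lambda^2|x-x'|$. Hence $|S_x\setminus S_{x'}|\le C|x-x'|$.

Let $\cH_\delta$ be $L^2(\Omega_\delta)^{N+1}$ with the product $\delta^{-d}(\cdot,\cdot)_{\Omega_\delta}$, and let $Q_\delta=\delta^{-d}Q_{\Omega_\delta}$. We write $\norm\cdot_\delta$ for the norm of $L^2(\Omega_\delta;\delta^{-d}dx\,dy)$, and we split $\beta=(\beta^I,\beta^{II})\in\R^n\times\R^d$. Define
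\begin{align*}
\cZ_\delta&=\Big\{(\beta,w)\in\cH_\delta:\int_{\delta S_x}\beta^{II}\,dy=0\text{ for a.a.\ }x\Big\},\\
\cK_\delta&=\Big\{(\beta,w)\in\cH_\delta:\int_{\delta S_x}\beta^{II}\cdot r\,dy=0\text{ for all }r\in\fM_d\text{ and a.a.\ }x\Big\}.
\end{align*}
The space used in \cite[Theorem 5.1]{BF} is $\cZ_\delta$. We have $\cK_\delta\subset\cZ_\delta$, with equality when $d=1$. The orthogonal projection $P_\delta$ onto $\cK_\delta$ leaves $\beta^I$ and $w$ unchanged, and subtracts from $\beta^{II}(x,\cdot)$ the nearest rigid motion in $L^2(\delta S_x)$.

In \cite{BF} the zero average is introduced as a condition on the data, while the proof imposes it on solutions and test functions as well. To cover both readings, we take as form domain
\[
X_\delta=H^1(\Omega_\delta)^{N+1}\cap Y_\delta,\qquad\text{where $Y_\delta$ is any one of $\cH_\delta$, $\cZ_\delta$, $\cK_\delta$.}
\]
The choice $Y_\delta=\cH_\delta$ gives the unconstrained free problem.

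To describe the limit, for a symmetric $n\times n$ matrix $e$ set
\[
\theta=\frac\sigma{1-\sigma+d\sigma},\qquad
\hat e=\diag\big(e,-\theta(\tr e)I_d\big),\qquad
\sC_0e=\frac E{12(1+\sigma)}\big(e+\theta(\tr e)I_n\big).
\]
Since $\sigma\tr\hat e=\sigma(1-d\theta)\tr e=(1-\sigma)\theta\tr e$, we have
\begin{equation}\label{stress}
\sC\hat e=\diag(\sC_0e,0).
\end{equation}
In particular $e:\sC_0e=\hat e:\sC\hat e$, so $\sC_0$ is positive definite. For pairs $U=(\beta,w)$ and $\Phi=(\eta,v)$ with values in $\R^n\times\R$, put
\[
q(U,\Phi)=\eps_x(\beta):\sC_0\eps_x(\eta)+\kappa(\nabla_xw-\beta)\cdot(\nabla_xv-\eta)+\rho\,\beta\cdot\eta+wv .
\]
Let $\cH_0$ be $L^2(\Omega)^{n+1}$ with the product $\int_\Omega(\rho\,\beta\cdot\eta+wv)g\,dx$. By \eqref{korn2},
\[
Q_0(U,\Phi)=\int_\Omega q(U,\Phi)\,g\,dx
\]
is an energy form on $X_0=H^1(\Omega)^{n+1}$. The map $\cE_\delta(\eta,v)=(\eta,0,v)$, which extends functions constantly in $y$, is an isometry of $\cH_0$ into $\cK_\delta$. Its adjoint averages $(\beta^I,w)$ over the sections.

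\begin{theorem}\label{thm:thin}
For each of the three choices of $Y_\delta$,
\[
\norm{B_\delta P_\delta-\cE_\delta B_0\cE_\delta^*}\to0\qquad\text{as }\delta\to0^+ .
\]
In particular:
\begin{enumerate}[(i)]
\item $\norm{B_\delta\cE_\delta-\cE_\delta B_0}\to0$, and Definition~\ref{def:compact}(a) holds on all of $\cH_\delta$;
\item $B_\delta$ converges compactly to $B_0$ on $\cK_\delta$, hence on $\cZ_\delta$ if $d=1$;
\item if $Y_\delta=\cK_\delta$, all the eigenvalues and spectral projections converge.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:main} with $\cD=H^2(\Omega)^{n+1}$. Let $U_\delta=(\beta,w)\in X_\delta$ satisfy $Q_\delta[U_\delta]\le1$, so that
\begin{equation}\label{apriori}
\norm{\eps(\beta)}_\delta+\norm\beta_\delta+\norm{\nabla w}_\delta+\norm w_\delta\le C .
\end{equation}
With $J=\diag(I_n,\delta I_d)$, define on $\Omega_1$
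\[
\tilde\beta(x,y)=J\beta(x,\delta y),\qquad\tilde w(x,y)=w(x,\delta y),\qquad\tilde U_\delta=(\tilde\beta^I,\tilde w).
\]

\textbf{Step 1: compactness.} We have $\eps(\tilde\beta)=J\eps(\beta)J$ and $\nabla\tilde w=J\nabla w$, with the right-hand sides evaluated at $(x,\delta y)$. By \eqref{apriori} and \eqref{korn2} on the fixed domain $\Omega_1$, the pair $(\tilde\beta,\tilde w)$ is bounded in $H^1(\Omega_1)$. Moreover
\[
\tilde\beta^{II},\qquad\p_{y_j}\tilde\beta^I_i+\p_{x_i}\tilde\beta^{II}_j,\qquad\nabla_y\tilde w
\]
are $O(\delta)$ in $L^2(\Omega_1)$. Along a subsequence, therefore, $\tilde\beta^{II}\rightharpoonup0$ in $H^1(\Omega_1)$, and $\tilde U_\delta$ converges weakly in $H^1(\Omega_1)$ and strongly in $L^2(\Omega_1)$ to some $U_0$ with $D_yU_0=0$. The sections are connected, so $U_0$ depends only on $x$. Composing with $L$ shows that $U_0\in H^1(\Omega)^{n+1}$.

The sections $\delta S_x$ have a common John constant and diameter at most $2\Lambda\delta$. Applying Theorem~\ref{thm:korn} on each of them and integrating in $x$, we see that the thin components of $P_\delta U_\delta$ have norm at most $C\delta\norm{\eps_y(\beta^{II})}_\delta\le C\delta$. Hence
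\[
\norm{P_\delta U_\delta-\cE_\delta U_0}\le C\norm{\tilde U_\delta-U_0}_{L^2(\Omega_1)}+C\delta\to0 .
\]

\textbf{Step 2: test functions.} For $\Phi=(\eta,v)\in\cD$, set
\[
\Phi_\delta=(\eta,\zeta,v),\qquad\zeta(x,y)=-\theta\,\Div\eta(x)\,\big(y-\delta c(x)\big).
\]
Every rigid motion of $\R^d$ can be written as $b+A(y-\delta c(x))$ with $A^T=-A$, and is thus orthogonal to $y-\delta c(x)$ on $\delta S_x$. So $\Phi_\delta\in H^1(\Omega_\delta)^{N+1}\cap\cK_\delta\subset X_\delta$. Furthermore
\begin{equation}\label{zeta}
D_y\zeta=-\theta(\Div\eta)I_d,\qquad\norm\zeta_\delta+\norm{D_x\zeta}_\delta\le C\delta\norm\Phi_{H^2(\Omega)} .
\end{equation}
In particular $\norm{\Phi_\delta-\cE_\delta\Phi}\to0$. Up to the small terms in \eqref{zeta}, the strain of $(\eta,\zeta)$ is $\hat e$ with $e=\eps_x(\eta)$. By \eqref{stress}, up to the same terms, its stress is $\diag(\sC_0\eps_x(\eta),0)$. Inserting this into \eqref{form} and using \eqref{apriori}, we obtain
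\begin{equation}\label{key}
\Big|Q_\delta(U_\delta,\Phi_\delta)-\int_{\Omega_1}q(\tilde U_\delta,\Phi)\Big|\le C\delta\norm\Phi_{H^2(\Omega)} .
\end{equation}
By Step 1 the integral tends to $\int_{\Omega_1}q(U_0,\Phi)=Q_0(U_0,\Phi)$. Both limits in \eqref{hyp} are proved.
\end{proof}

\begin{rem}
The form $Q_0$ is the weak limiting problem derived in Step 4 of the proof of \cite[Theorem 5.1]{BF}, with the coefficients normalised as in \eqref{RM}. In particular the shear coefficient remains $\kappa$; it is printed there with $1-\sigma$ in place of $1+\sigma$. That theorem is also stated without the weight $\rho$ in the scalar product. This makes no difference. Removing the weight gives an equivalent norm and composes the resolvents with the map $(F,f)\mapsto(\rho^{-1}F,f)$, which commutes with $P_\delta$, $\cE_\delta$ and $\cE_\delta^*$.
\end{rem}

For $d\ge2$, the space $\cK_\delta$ in (ii) cannot be replaced by $\cZ_\delta$.

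\begin{proposition}\label{prop:torsion}
Let $d\ge2$, and let $Y_\delta=\cH_\delta$ or $Y_\delta=\cZ_\delta$. There are unit vectors $T_\delta\in\cZ_\delta$ and a constant $M>0$ such that $\norm{B_\delta T_\delta-\cE_\delta U_0}\ge1/M$ for all $\delta$ and all $U_0\in\cH_0$. Thus Definition~\ref{def:compact}(b) fails on $\cZ_\delta$.
\end{proposition}

\begin{proof}
Take a skew-symmetric $d\times d$ matrix $A\ne0$, and let $T_\delta$ have components
\[
\beta^I=0,\qquad\beta^{II}=A\big(y/\delta-c(x)\big),\qquad w=0 .
\]
Then $T_\delta\in X_\delta\cap\cZ_\delta$. Its norm is positive and independent of $\delta$, so we may scale $A$ to make it $1$. The block $D_y\beta^{II}=A/\delta$ is skew-symmetric and does not contribute to the strain, while $D_x\beta^{II}=-A\,Dc$ is bounded. Hence $Q_\delta[T_\delta]\le M$ for some constant $M$. By the Cauchy-Schwarz inequality,
\[
1=Q_\delta(B_\delta T_\delta,T_\delta)^2\le M\,Q_\delta[B_\delta T_\delta]=M\,(B_\delta T_\delta,T_\delta).
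\]
Since $T_\delta\perp\ran\cE_\delta$, it follows that $(B_\delta T_\delta-\cE_\delta U_0,T_\delta)\ge1/M$.
\end{proof}

\begin{rem}
On $\Omega\times\delta\mathbb B$ the field $Ay$ has zero strain and zero divergence, and is tangent to the boundary. So $T_\delta$ is an exact eigenfunction of the free system. Its eigenvalue $1+\kappa/\rho$ does not depend on $\delta$, and it is orthogonal to $\ran\cE_\delta$.

The gap in the proof of \cite[Theorem 5.1]{BF} lies in its final estimate of $\tilde\beta^{II}/\delta$. Korn's inequality, applied there to $\delta^{-2}\nabla_y\tilde\beta^{II}$, produces the lower order term $\delta^{-4}\int|\tilde\beta^{II}|^2$ rather than $\delta^{-2}\int|\tilde\beta^{II}|^2$, and this term cannot be absorbed. For $d=1$ it is not needed, because $\nabla_y=\eps_y$.
\end{rem}

\section{The rate of convergence on cylinders}\label{sec:rate}

When the section is a fixed ball or cube, \cite[Theorem 6.2]{BF} gives the rate $\delta^{1/2}$ in Theorem~\ref{thm:thin}(i). Estimate \eqref{key} yields a better one.

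\begin{theorem}\label{thm:rate}
Assume that $\Omega$ is of class $C^2$ and that $S_x$ does not depend on $x$. Then, for each choice of $Y_\delta$,
\[
\norm{B_\delta\cE_\delta-\cE_\delta B_0}\le C\delta .
\]
\end{theorem}

\begin{proof}
Let $G_0\in\cH_0$ and $G\in\cH_\delta$ be unit vectors, and set $\Phi=B_0G_0$ and $U_\delta=B_\delta G$. The form $Q_0$ has constant coefficients and is coercive on $H^1(\Omega)^{n+1}$. On a $C^2$ domain, solutions of the Neumann problem for such a form with $L^2$ data lie in $H^2$, with the corresponding estimate \cite[Theorem 4.18]{McL}. Thus $\norm\Phi_{H^2(\Omega)}\le C$. Averaging over a fixed section commutes with $\nabla_x$, so the integral in \eqref{key} equals
\[
Q_0(\cE_\delta^*U_\delta,\Phi)=(\cE_\delta^*U_\delta,G_0)=(G,B_\delta\cE_\delta G_0).
\]
On the other hand, $Q_\delta(U_\delta,\Phi_\delta)=(G,\Phi_\delta)=(G,\cE_\delta B_0G_0)+O(\delta)$ by \eqref{zeta}. Therefore $|(G,(B_\delta\cE_\delta-\cE_\delta B_0)G_0)|\le C\delta$, uniformly in $G$ and $G_0$.
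\end{proof}

\begin{rem}
The rate $\delta^{1/2}$ conjectured in \cite{BF} is therefore not sharp on cylinders. We do not address the conjectured upper bound for variable sections.
\end{rem}

\end{document}
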